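\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the operator $H=(-\Delta)^\alpha+V_\omega$ on $L^2(\R)$, with $V_\omega$ an alloy-type random potential and $\alpha\notin\N$, almost surely has pure point spectrum. The result holds for every order $\alpha>0$, at all energies, and at arbitrarily weak disorder. The eigenfunctions belong to $L^{2,\gamma}$ for all $\gamma<2\alpha$. We obtain the same conclusion for relativistic operators, and deduce that randomly layered media confine fractional waves in every dimension.
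\end{abstract}

\title[Localization for fractional Schr\"odinger operators]{Localization at all energies for fractional order random Schr\"odinger operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A wave that travels through a disordered medium is partly reflected by each impurity it meets. On the line it has no way around the impurities, and any amount of disorder is expected to trap it. For the classical operator $-\Delta+V$ this is a theorem, \cite{GMP,KS,DSS}. The proofs use that the eigenvalue equation is an ordinary differential equation, whose solutions are governed by products of random matrices.

Here we replace the Laplacian by a non-integer power. There are then no transfer matrices and no Lyapunov exponent. A particle can also jump over an obstacle of any length, with an amplitude that decays only like a power of that length. For $\alpha<\frac12$ the jump process generated by $-(-\Delta)^\alpha$ is transient even on the line, and for the lattice model this has been given as a reason to expect extended states at weak disorder, see \cite{DMR}. The same paper points out that localization had not been established for the continuum model. We settle the one-dimensional continuum problem: the spectrum is pure point for every order, with no restriction on the energy or on the strength of the disorder.

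To be precise, we consider on $L^2(\R)$ the operators
$$
H_\omega=H_0+V_\omega,\qquad H_0=(-\Delta+m^2)^\alpha,\qquad V_\omega=\sum_{j\in\Z}\omega_ju_j,\qquad u_j(x)=u(x-j).
$$
Throughout, $\alpha>0$ is not an integer and $m\geq0$. The fractional Laplacian is the case $m=0$, and the relativistic operator is the case $m>0$, $\alpha=\frac12$. The function $u\neq0$ is real, bounded and compactly supported. The $\omega_j$ are independent, with a common compactly supported law $\mu$. We write $L^{2,\gamma}$ for the space of $f$ with $\la x\ra^\gamma f\in L^2$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Assume that $u\geq0$, that $u>0$ on some open interval, and that $\mu$ is absolutely continuous. Then almost surely $H_\omega$ has pure point spectrum, its eigenvalues have finite multiplicity, and every eigenfunction belongs to $L^{2,\gamma}$ for all $\gamma<2\alpha$.
\end{theorem}

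The supports of the $u_j$ may overlap and need not cover the line, and the density of $\mu$ need not be bounded. Absolutely continuous spectrum is excluded under weaker hypotheses, which allow $u$ to change sign.

\begin{theorem}\label{thm:ac}
If $\mu$ has no atoms, then almost surely $H_\omega$ has no absolutely continuous spectrum.
\end{theorem}

Since the mass is arbitrary, we also obtain a statement in higher dimensions, even though the variables do not separate for $(-\Delta)^\alpha$.

\begin{cor}\label{cor:layer}
Let $u$ and $\mu$ be as in Theorem~\ref{thm:main}, and let $\mathbf H_\omega=(-\Delta)^\alpha+V_\omega(x_1)$ on $L^2(\R^n)$, $n\geq2$. Almost surely, for every $f\in L^2(\R^n)$,
$$
\lim_{R\to\infty}\sup_{t\in\R}\|e^{it\mathbf H_\omega}f\|_{L^2(|x_1|>R)}=0.
$$
\end{cor}

When $m=0$, no eigenfunction $\psi$ decays exponentially. Otherwise both $\widehat\psi$ and $|\xi|^{2\alpha}\widehat\psi$ would be analytic near zero, which forces $\psi=0$. We do not address the optimality of the exponent $2\alpha$, moment bounds for the evolution, or laws with atoms.

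The closest earlier results concern the lattice $\Z$ with hopping of size $|x-y|^{-r}$. The discrete fractional Laplacian has $r=1+2\alpha$. Simon and Spencer \cite{SS} introduced the use of barriers and trace class decoupling to exclude absolutely continuous spectrum. Jak\v{s}i\'c and Molchanov \cite{JM} proved pure point spectrum for $r>8$. Recently Jiang and Shi \cite{JS} reached $r>\frac32$ at every disorder, which corresponds to $\alpha>\frac14$. For long range hopping on $\Z^d$ see \cite{AM,DMR,JS2}. In the continuum, the density of states and Lifshitz tails were studied in \cite{KP,KeP}. To our knowledge, Theorems~\ref{thm:main} and \ref{thm:ac} are new for every non-integer $\alpha$.

Several tools of the lattice theory are unavailable here. The part of $H_0$ that couples two half-lines is unbounded. A change in one $\omega_j$ has infinite rank, and for $\alpha\leq\frac14$ it need not give a trace class change of the resolvent. Moreover, no barrier for a given energy is known to occur among the values that the potential actually takes.

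Our kernel bounds follow the analysis of the fractional resolvent by Erdo\u{g}an, Goldberg and Green \cite{EGG}. They divide its symbol into a central piece, a tail, and an annulus around the energy shell. The long range behavior comes only from the central piece, whose kernel gains decay with each derivative, while on the annulus the operator behaves like the Laplacian. They use this, with a symmetric resolvent identity, to prove dispersion for decaying potentials. We use the first two pieces to show that the resolvent couples two half-lines through a trace class operator, for every $\alpha>0$. We construct barriers by Bragg reflection. These barriers need not lie in the support of the randomness. We reach them by showing that the conductance is an integer, and continuing it analytically in the coupling constants.

We borrow several other ideas. That absolutely continuous spectrum of an ergodic operator is reflectionless is the principle of Kotani theory \cite{Kot}. We use the dynamical notion of reflection from \cite{DS,BRS}, together with the mass transport principle \cite{BLPS}. Lemma~\ref{lem:initial} is an analogue of a result for Jacobi matrices in \cite{BJLP}. Weak $L^1$ bounds for resolvents were applied to localization in \cite{AENSS}, and the induction on scales is in the spirit of \cite{FS,AM}. The last step is the Simon--Wolff argument \cite{SW}, extended to perturbations of infinite rank as in \cite{How,CH}.

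Section~\ref{sec:res} contains the deterministic resolvent estimates, and Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}. In Section~\ref{sec:fixed} we solve $(H_\omega-E)\psi=h$ in weighted spaces for almost every energy. In Section~\ref{sec:spec} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:layer}.

\section{Resolvent estimates}\label{sec:res}

Let $p(\xi)=(\xi^2+m^2)^\alpha$ and $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. We write $\chi_\Lambda$ for multiplication by the indicator of $\Lambda$, and $\one_J(H)$ for spectral projections. Fix $\lambda$ with $\operatorname{supp}\mu\subset(-\lambda,\lambda)$. We call $V=\sum\kappa_ju_j$ \emph{admissible} if $|\kappa_j|<\lambda$ for all $j$.

For $c>0$, let $K=(H_0+c)^{-1}$ and let $g$ be its convolution kernel. Fix an even $\phi\in C_c^\infty(-1,1)$ with $0\leq\phi\leq1$ and $\phi=1$ on $[-\frac13,\frac13]$. For $N\in\Z$ let $K^N$ be convolution with $g(x)\phi(3^{-N}x)$, and put $K^\infty=K$. Since $\|K^N\|\leq\|\widehat\phi\|_1/c$, we may fix $c$ so large that
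\begin{equation}\label{eq:c}
\|K^N\|\,\|V\|_\infty\leq\tfrac12\qquad\text{for all $N\le\infty$ and all admissible $V$.}
\end{equation}
Then the spectrum of $H=H_0+V$ lies in $(-c,\infty)$. We factor the self-adjoint multipliers $K_j=K^j-K^{j-1}$ as
$$
K_j=v_jU_jv_j,\qquad v_j=|K_j|^{\frac12},\qquad U_j=\operatorname{sgn}K_j .
$$
For $a\in\R$ and $N\in\N\cup\{\infty\}$, define $U=\bigoplus_jU_j$ and the following operators from $L^2$ to $\bigoplus_{j\in\Z} L^2$:
$$
A_a^Nf=\big(v_j\chi_{[a-3^j,a)}f\big)_{j\leq N},\qquad B_a^Nf=\big(v_j\chi_{[a,a+3^j)}f\big)_{j\leq N}.
$$
The entries with $j>N$ are zero. We omit the superscript when $N=\infty$.

\begin{prop}\label{prop:cut}
Let $\beta=\min(2\alpha,\frac12)$. For every interval $\Lambda$,
\begin{equation}\label{eq:vj}
\|v_j\chi_\Lambda\|_{HS}^2\les|\Lambda|\,3^{-j}\min(3^{-2\alpha j},3^{\beta j}).
\end{equation}
Uniformly in $a$ and $N$, we have $\|A_a^N\|_{HS}+\|B_a^N\|_{HS}\les1$ and
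\begin{equation}\label{eq:cut}
\chi_{(-\infty,a)}K^N\chi_{[a,\infty)}=(A_a^N)^*UB_a^N.
\end{equation}
Further, for $L\geq1$,
\begin{equation}\label{eq:far}
\|A_a^N\chi_{(-\infty,a-L)}\|_{HS}+\|B_a^N\chi_{[a+L,\infty)}\|_{HS}\les L^{-\alpha},
\end{equation}
and the left side vanishes if $L\geq3^N$.
\end{prop}

We restrict $K$, rather than $H_0$, to intervals. For an interval $\Lambda$ put $K_\Lambda^N=\chi_\Lambda K^N\chi_\Lambda$. For $E>-c$ put $z=E+c$ and $W=z-V$. On $L^2(\Lambda)$ define
$$
S_\Lambda^N=(1+K_\Lambda^NV)^{-1},\qquad G_\Lambda^N=S_\Lambda^NK_\Lambda^N,\qquad M_\Lambda^N(E)=W(1-K_\Lambda^NW)^{-1}=(1-WK_\Lambda^N)^{-1}W.
$$
We extend $G_\Lambda^N$ and $M_\Lambda^N$ by zero outside $\Lambda$. Both are self-adjoint, $\|S_\Lambda^N\|\leq2$, and $G_\R=(H+c)^{-1}$. Since $1-K_\Lambda^NW=(1+K_\Lambda^NV)(1-zG_\Lambda^N)$, we have
\begin{equation}\label{eq:MG}
M_\Lambda^N(E)=(1-z^{-1}V)(z^{-1}-G_\Lambda^N)^{-1}S_\Lambda^N.
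\end{equation}
For bounded $\Lambda$ the operator $G_\Lambda^N$ is compact, so $M_\Lambda^N(E)$ exists outside a discrete set of energies. For an operator $A$ defined on $L^2(\Lambda)$, let
$$
\nu(A)=\inf\big\{\|A'\|_{HS}+|\Lambda|^{\frac12}\|A''\|:\ A=A'+A''\big\}.
$$

\begin{prop}\label{prop:apriori}
Let $I\subset(-c,\infty)$ be compact. Uniformly in $N$, in admissible $V$, and in intervals with $1\leq|\Lambda|<\infty$,
$$
\int_I\Big(\|A(z^{-1}-G_\Lambda^N)^{-1}B^*\|^{\frac12}+\|AM_\Lambda^N(E)B^*\|^{\frac12}\Big)\,dE\les\big(\nu(A)\nu(B)\big)^{\frac12}.
$$
\end{prop}

The last statement of this section provides the barriers.

\begin{prop}\label{prop:gap}
For all but countably many $E\in\R$ there is an admissible $V_*$ such that $E\notin\sigma(H_0+V_*)$.
\end{prop}

We begin with the kernel of $K$. The argument is that of \cite[Section 2]{EGG}, at an energy below the spectrum.

\begin{lemma}\label{lem:kernel}
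For $k=0,1$ and $x\neq0$ we have $|g^{(k)}(x)|\les|x|^{-1-k}\min(|x|^{-2\alpha},|x|^\beta)$. In particular, $\la x\ra^\gamma g\in L^1$ for $\gamma<2\alpha$.
\end{lemma}

\begin{proof}
Suppose that $|\partial^lh(\xi)|\les|\xi|^{\gamma-l}$ for all $l\geq0$, with $\gamma>-1$. Cut the Fourier integral smoothly at $|\xi|\approx|x|^{-1}$ and integrate by parts in the outer region. This gives $|\check h(x)|\les|x|^{-1-\gamma}$ for $x\neq0$.

Write $(p+c)^{-1}=h_{ctr}+h_{tail}$ with $h_{ctr}=\phi(p+c)^{-1}$. If $m>0$, then $h_{ctr}\in C_c^\infty$. If $m=0$, then $\xi^k(h_{ctr}-c^{-1}\phi)$ is compactly supported and satisfies the hypothesis above with $\gamma=2\alpha+k$. In both cases $|\partial^k\check h_{ctr}|\les\la x\ra^{-1-2\alpha-k}$. The function $\xi^kh_{tail}$ satisfies the hypothesis with $\gamma=k-\beta$. It is also smooth, with integrable derivatives of high order, so its transform decays rapidly at infinity. Finally, $g$ has no component supported at the origin, because $\widehat g$ vanishes at infinity.
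\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
The kernel $g_j$ of $K_j$ is supported in $3^{j-2}\leq|x|\leq3^j$. By Carlson's inequality and Lemma~\ref{lem:kernel},
$$
\|\widehat g_j\|_1\les\|g_j\|_2^{\frac12}\|g_j'\|_2^{\frac12}\les3^{-j}\min(3^{-2\alpha j},3^{\beta j}).
$$
Since $\|v_j\chi_\Lambda\|_{HS}^2=\frac1{2\pi}|\Lambda|\|\widehat g_j\|_1$, this proves \eqref{eq:vj}. Taking $|\Lambda|=3^j$ and summing over all $j$ bounds the norms of $A_a^N$ and $B_a^N$. Summing only over $3^j>L$ gives \eqref{eq:far}. The series $K^N=\sum_{j\leq N}K_j$ converges in norm, and $K_j$ has range at most $3^j$, which gives \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
By \eqref{eq:MG} it suffices to bound the first term. We drop the indices and use $\zeta=z^{-1}$ as the variable, so that $\zeta$ ranges over a compact subset of $[4\eps,\infty)$ for some $\eps>0$. Let $P=\one_{[2\eps,\infty)}(G)$.

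Split $K_\Lambda^N=K'+K''$ by cutting the kernel at $|x-y|=r$. For a small fixed $r$, Lemma~\ref{lem:kernel} gives $\|SK'\|\leq\eps$ and $\|SK''\|_{HS}^2\les|\Lambda|$. Every unit vector $\psi$ in the range of $P$ has $\|SK''\psi\|\geq\eps$. Hence $P$ has rank $\les|\Lambda|$, and $\|AP\|_{HS}\les\nu(A)$.

The contribution of $1-P$ is $\les\|A\|\|B\|\leq\nu(A)\nu(B)$. Expanding in eigenvectors, the contribution of $P$ is a finite sum $\sum_kc_k/(\zeta-\zeta_k)$, where the $c_k$ are rank one operators with $\sum\|c_k\|_{HS}\leq\|AP\|_{HS}\|BP\|_{HS}$. For scalar $c_k$, such a sum exceeds $t$ in modulus on a set of measure $\les t^{-1}\sum|c_k|$, by \cite{Loo}. Therefore, on a bounded interval,
$$
\int\Big|\sum_k\frac{c_k}{\zeta-\zeta_k}\Big|^{\frac12}d\zeta\les\Big(\sum_k|c_k|\Big)^{\frac12}.
$$
Apply this to $\la Y,c_k\ra_{HS}$, where $Y$ is a standard Gaussian vector in the span of the $c_k$, and average over $Y$. The result is the same inequality with Hilbert--Schmidt norms in place of absolute values.
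\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
If $E<p(0)$, take $V_*=0$. Let $E=p(k)$ with $k>0$, $2k\notin\pi\Z$ and $b:=\widehat u(2k)\neq0$. Only countably many energies remain, since $\widehat u$ is entire and nonzero. Take
$$
V_*=2\eps\sum_j\cos(2kj)u_j=\eps\big(e^{2ikx}w(x)+e^{-2ikx}\overline{w(x)}\big),
$$
where $w=\sum_je^{-2ik(x-j)}u_j$ is bounded and $1$-periodic with mean $b$. The frequencies of $V_*$ lie in $\pm2k+2\pi\Z$.

Let $P$ be the Fourier projection onto $\{||\xi|-k|<r\}$. Identify its range with $L^2((-r,r);\mathbb C^2)$ through $(\widehat f(k+\eta),\widehat f(-k+\eta))$. Since $4k\notin2\pi\Z$, for a small fixed $r$ only the terms $\eps be^{2ikx}$ and $\eps\bar be^{-2ikx}$ contribute to $PV_*P$. So $P(H_0+V_*-E)P$ is multiplication by
$$
\begin{pmatrix}p(k+\eta)-E&\eps b\\ \eps\bar b&p(k-\eta)-E\end{pmatrix}.
$$
The diagonal entries have opposite signs and size comparable to $|\eta|$. The determinant therefore has size $\gtrsim\eta^2+\eps^2$, and the inverse is $O(\eps^{-1})$. The compression of $H_0+V_*-E$ to the range of $1-P$ has an inverse of norm $O(1)$ for small $\eps$, and the off-diagonal blocks are $O(\eps)$. The Schur complement differs from the matrix above by $O(\eps^2)$, so it is invertible for small $\eps$.
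\end{proof}

\section{Proof of Theorem~\ref{thm:ac}}\label{sec:ac}

Let $H=H_0+V$ with $V$ admissible, and write $G=G_\R$, $S=S_\R$ and $\theta=\chi_{[0,\infty)}$. Note that $S^*=1-VG$, and that $\chi_\Lambda G$ is compact for bounded $\Lambda$. Let $G'=G_{(-\infty,0)}\oplus G_{[0,\infty)}$, and define $K'$ and $S'$ in the same way. Multiplying out shows that
\begin{equation}\label{eq:trace}
G-G'=S(K-K')(S')^*,\qquad i[G,\theta]=S\,i[K,\theta]\,S^*=S\Gamma^*\mU\Gamma S^*,
\end{equation}
where, by \eqref{eq:cut},
$$
\Gamma=\begin{pmatrix}A_0\\B_0\end{pmatrix},\qquad\mU=\begin{pmatrix}0&iU\\-iU&0\end{pmatrix}.
$$
Both operators in \eqref{eq:trace} are trace class. By the Kato--Rosenblum theorem \cite[Chapter 6]{Yaf}, the strong limits $\Omega_\pm$ of $e^{itG'}e^{-itG}P_{ac}$ as $t\to\pm\infty$ exist and are complete. Here $P_{ac}=P_{ac}(H)=P_{ac}(G)$. Since $\theta$ commutes with $G'$,
$$
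Q^\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itG}\theta e^{-itG}P_{ac}=\Omega_\pm^*\theta\Omega_\pm
$$
are orthogonal projections that commute with $H$. They select the states that lie on the right as $t\to\pm\infty$. They do not change if $\theta$ is translated, because $\chi_\Lambda e^{-itG}P_{ac}\to0$ strongly for bounded $\Lambda$.

\subsection{Absence of reflection}

\begin{lemma}\label{lem:refl}
Almost surely, $\chi_\Lambda\one_J(H_\omega)$ is Hilbert--Schmidt for all bounded intervals $\Lambda$ and $J$, and
\begin{equation}\label{eq:refl}
Q^+Q^-=0,\qquad Q^++Q^-=P_{ac}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_j=\chi_{[j,j+1)}$. Call a bounded measurable family $X_\omega$ covariant if shifting $\omega$ conjugates $X_\omega$ by the corresponding translation. Functions of $H_\omega$, Fourier multipliers, $P_{ac}$ and $Q^\pm$ are covariant. For such families,
\begin{equation}\label{eq:mass}
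\E\|\chi_jX\chi_0\|_{HS}^2=\E\|\chi_{-j}X^*\chi_0\|_{HS}^2,\qquad\text{hence}\qquad\E\|X\chi_0\|_{HS}^2=\E\|X^*\chi_0\|_{HS}^2.
\end{equation}
Let $P=\one_J(H_\omega)$, and let $\Pi$ be the Fourier projection onto $[-r,r]$. Since $\|H_0P\|\les1$, we have $\|(1-\Pi)P\|\leq\frac12$ for large $r$. Thus $\|Pf\|\leq2\|\Pi Pf\|$, and
$$
\E\|P\chi_0\|_{HS}^2\leq4\E\|\Pi P\chi_0\|_{HS}^2=4\E\|P\Pi\chi_0\|_{HS}^2\leq4\|\Pi\chi_0\|_{HS}^2<\infty .
$$
This proves the first claim.

Now let $X=Q^+Q^-P$. Apply \eqref{eq:mass} to $e^{-itG}X$ for each $j\geq0$ to get
$$
\E\|X\chi_0\|_{HS}^2=\E\|\chi_{(-\infty,0)}e^{-itG}X\chi_0\|_{HS}^2+\E\|\chi_{(-\infty,1)}e^{itG}X^*\chi_0\|_{HS}^2.
$$
The range of $X$ lies in that of $Q^+$, and the range of $X^*$ lies in that of $Q^-$. So both terms tend to zero as $t\to+\infty$, by dominated convergence. By covariance $X=0$ almost surely, and since $J$ is arbitrary, $Q^+Q^-=0$. Exchanging left and right gives $(P_{ac}-Q^+)(P_{ac}-Q^-)=0$, and \eqref{eq:refl} follows.
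\end{proof}

\subsection{Conductance}

Represent the absolutely continuous subspace of $H$ as $\int^\oplus\mathfrak h_E\,dE$. A Hilbert--Schmidt operator $C$ acts on it by $Cf=\int C(E)f(E)\,dE$, where
$$
\int_J\|C(E)\|_{HS}^2\,dE=\|C\one_J(H)P_{ac}\|_{HS}^2.
$$
We use the following theorem, valid for any self-adjoint $H$, \cite[Section 6.1]{Yaf}. If $C_1$ and $C_2$ are Hilbert--Schmidt, then for almost every $E$ the operators $C_1(H-E\mp i\eta)^{-1}C_2^*$ converge in Hilbert--Schmidt norm as $\eta\downarrow0$. The limits, denoted $C_1\mR^\pm(E)C_2^*$, differ by $2\pi i\,C_1(E)C_2(E)^*$.

Put $\Phi(E)=z\Gamma(E)-(\Gamma V)(E)$, and define
\begin{equation}\label{eq:T}
\rho(E)=\Phi(E)\Phi(E)^*=\frac1{2\pi i}\Gamma W[\mR^+-\mR^-](E)W\Gamma^*,\qquad\mT(E)=4\pi^2\operatorname{tr}\big(\mU\rho(E)\mU\rho(E)\big).
\end{equation}

\begin{lemma}\label{lem:cond}
For admissible $V$ and compact $J\subset(-c,\infty)$,
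\begin{equation}\label{eq:Tbound}
\int_J\mT(E)^{\frac12}dE\les\|\Gamma\one_J(H)\|_{HS}^2+\|\Gamma V\one_J(H)\|_{HS}^2.
\end{equation}
If \eqref{eq:refl} holds, then $\mT(E)=\dim\mathfrak h_E$ for almost every $E$.
\end{lemma}

\begin{proof}
We have $\mT^{\frac12}=2\pi\|\Phi^*\mU\Phi\|_{HS}\leq2\pi\|\Phi\|_{HS}^2$, which gives \eqref{eq:Tbound}. Let $f_1,f_2$ be absolutely continuous vectors with $\|f_i(E)\|$ bounded and compactly supported. With $\zeta=z^{-1}$,
$$
\Gamma S^*e^{-itG}f_i=\int e^{-it/z}z^{-1}\Phi(E)f_i(E)\,dE=\int e^{-it\zeta}z\,\Phi(E)f_i(E)\,d\zeta .
$$
Integrate the derivative of $\la f_1,e^{itG}\theta e^{-itG}f_2\ra$ over $t\in\R$. By \eqref{eq:trace} and Plancherel's theorem,
$$
\la f_1,(Q^+-Q^-)f_2\ra=2\pi\int\la\Phi(E)f_1(E),\mU\Phi(E)f_2(E)\ra\,dE .
$$
So the fiber of $Q^+-Q^-$ is $2\pi\Phi^*\mU\Phi$, whose squared Hilbert--Schmidt norm is $\mT(E)$. Under \eqref{eq:refl} the square of this fiber is the identity on $\mathfrak h_E$.
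\end{proof}

For $\kappa$ in the cube $\mathcal Q_n=(-\lambda,\lambda)^{2n+1}$, let $H_{\omega,\kappa}$ be the operator obtained by replacing $(\omega_j)_{|j|\leq n}$ with $\kappa$. Let $\mT_{\omega,\kappa}$ be its conductance \eqref{eq:T}. In the next lemma $\kappa$ may lie outside the support of $\mu^{\otimes(2n+1)}$.

\begin{lemma}\label{lem:cont}
Assume that $\mu$ has no atoms. Almost surely, for every $n$ and Lebesgue almost every $\kappa\in\mathcal Q_n$, we have $\mT_{\omega,\kappa}(E)=\mT_\omega(E)$ for almost every $E$.
\end{lemma}

\begin{proof}
Write $\mu_n=\mu^{\otimes(2n+1)}$. The zero set of a real-analytic $f\not\equiv0$ on $\mathcal Q_n$ is null for Lebesgue measure and for $\mu_n$. Indeed, choose $t_0$ with $f(\cdot,t_0)\not\equiv0$. By induction on the dimension, $f(\kappa',t_0)\neq0$ for almost every $\kappa'$, and then $f(\kappa',\cdot)$ has only countably many zeros.

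By Lemma~\ref{lem:refl} and Fubini's theorem, we may fix $\omega$ such that the conclusion of that lemma holds for $H=H_\omega$, and \eqref{eq:refl} holds for $H_{\omega,\kappa}$ for $\mu_n$-almost every $\kappa$. The potential $w_\kappa=\sum_{|j|\leq n}(\kappa_j-\omega_j)u_j$ is supported in a fixed bounded interval, with indicator $\chi$. For non-real energies, the resolvent of $H_{\omega,\kappa}$ is
\begin{equation}\label{eq:sym}
\mR_\kappa=\mR-\mR\chi w_\kappa(1+\chi\mR\chi w_\kappa)^{-1}\chi\mR .
\end{equation}

Let $C_1,C_2$ be any of the Hilbert--Schmidt operators $\Gamma$, $\Gamma V_\omega$ and $\Gamma u_j$, $|j|\leq n$. Split $\mR=\mR\one_J(H)+\mR\one_{J^c}(H)$, where $J$ is a bounded open interval. The second part is analytic across $J$, and $\chi\one_J(H)$ is Hilbert--Schmidt. Hence for almost every $E$ the limits $C_1\mR^\pm C_2^*$ and $C_1\mR^\pm\chi$ exist in Hilbert--Schmidt norm, while $T=\chi\mR^+\chi$ exists in operator norm and is compact.

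Fix such an $E$. Write $T=T_0+T_1$, with $T_0$ of finite rank and $\|T_1\|\sup_\kappa\|w_\kappa\|_\infty<\frac12$, and set
$$
d(\kappa)=\det\big(1+(1+T_1w_\kappa)^{-1}T_0w_\kappa\big).
$$
This function is real-analytic on $\mathcal Q_n$ and equals one at $\kappa=(\omega_j)_{|j|\le n}$. The operator $1+Tw_\kappa$ is invertible exactly when $d(\kappa)\neq0$, and $d(\kappa)(1+Tw_\kappa)^{-1}$ extends real-analytically to $\mathcal Q_n$. The factor $\Gamma(W-w_\kappa)$ that occurs in \eqref{eq:T} is a combination of the operators $C_1$ above, with coefficients affine in $\kappa$. So \eqref{eq:T} and \eqref{eq:sym} give
$$
\mT_{\omega,\kappa}(E)=f(\kappa)/|d(\kappa)|^4\qquad\text{whenever }d(\kappa)\neq0,
$$
with $f$ real-analytic on $\mathcal Q_n$.

By Lemma~\ref{lem:cond} and Fubini's theorem, for almost every $E$ this quotient is an integer for $\mu_n$-almost every $\kappa$. It therefore equals one integer $\ell$ on a set of positive $\mu_n$ measure, and so $f=\ell|d|^4$ identically. Evaluating at $\kappa=(\omega_j)_{|j|\le n}$ gives $\ell=\mT_\omega(E)$. Since the zero set of $d$ is Lebesgue null, another use of Fubini's theorem finishes the proof.
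\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Fix $\omega$ for which Lemmas~\ref{lem:refl} and \ref{lem:cont} hold. Let $V_*=\sum\kappa_j^*u_j$ be admissible, and let $J\subset(-c,\infty)$ be a compact interval disjoint from $\sigma(H_0+V_*)$. Choose $\kappa^{(n)}\in\mathcal Q_n$ as in Lemma~\ref{lem:cont}, with $|\kappa_j^{(n)}-\kappa_j^*|\leq\frac1n$ for $|j|\leq n$.

The potentials $V_n$ of $H_n=H_{\omega,\kappa^{(n)}}$ converge strongly to $V_*$. So $H_n\to H_0+V_*$ in the strong resolvent sense, and $\one_J(H_n)\to0$ strongly. Also $V_n\Gamma^*\to V_*\Gamma^*$ in Hilbert--Schmidt norm. By Lemma~\ref{lem:cond},
$$
\int_J(\dim\mathfrak h_E)^{\frac12}dE=\int_J\mT_{\omega,\kappa^{(n)}}(E)^{\frac12}dE\les\|\Gamma\one_J(H_n)\|_{HS}^2+\|\Gamma V_n\one_J(H_n)\|_{HS}^2\longrightarrow0,
$$
where $\mathfrak h_E$ refers to $H_\omega$. Thus $H_\omega$ has no absolutely continuous spectrum in $J$. By Proposition~\ref{prop:gap}, countably many such intervals cover $(-c,\infty)$ up to a countable set.
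\end{proof}

\section{Fixed energy estimates}\label{sec:fixed}

In this section we assume only that $\mu$ has no atoms, and we prove the following.

\begin{prop}\label{prop:solve}
Fix $\ell\in\N$. For almost every $(\omega,E)$ with $E>-c$, the energy $E$ is not an eigenvalue of $H_\omega$, and there is an operator $\Psi$ from $L^2(-\ell,\ell)$ to the domain of $H_\omega$ with $(H_\omega-E)\Psi h=h$. It is bounded into $L^{2,\gamma}$ for all $\gamma<2\alpha$, and $\chi_{(-\ell,\ell)}\Psi$ is compact.
\end{prop}

Fix a compact interval $I\subset(-c,\infty)$ and let $s=\frac1{18}$. For $\Lambda=[a,b)$ with integer endpoints, we measure transmission across $\Lambda$ by
$$
X_\Lambda^N(E)=\|B_a^NM_\Lambda^N(E)(A_b^N)^*\|,\qquad q_k^N(E)=\E\min\big(1,X^N_{[0,3^k)}(E)\big)^s.
$$
The variable $X_\Lambda^N$ depends only on the potential in $\Lambda$, and its law depends only on $|\Lambda|$.

\subsection{The initial scale}

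\begin{lemma}\label{lem:initial}
We have $\int_Iq_k(E)\,dE\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ac}, \eqref{eq:trace} and the Kato--Rosenblum theorem, $G_+=G_{[0,\infty)}$ almost surely has no absolutely continuous spectrum. Fix such an $\omega$, and let $\Lambda=[0,L)$. By \eqref{eq:MG} and bounded convergence, it suffices to prove for $C\in\{B_0,B_0V\}$ that
$$
\|C(z^{-1}-G_\Lambda)^{-1}S_\Lambda\chi_\Lambda A_L^*\|\to0\quad\text{in measure on }I\text{ as }L\to\infty .
$$
On $L^2(0,\infty)$ we have the strong limits $G_\Lambda\to G_+$ and $\chi_\Lambda S_\Lambda^*\chi_\Lambda\to S_{[0,\infty)}^*$, by \eqref{eq:c} and a Neumann series. Also $A_L\to0$ strongly, since it is a translate of the compact operator $A_0$.

The finite measure $J\mapsto\|C\one_J(G_+)\|_{HS}^2$ is singular. Given $\eps>0$, we may therefore choose a continuous $h:\R\to[0,1]$, with compact support of measure less than $\eps$, such that $\|C(1-h(G_+))\|_{HS}<\eps$. The same inequality holds with $G_\Lambda$ in place of $G_+$ for large $L$. Write $C=C(1-h(G_\Lambda))+Ch(G_\Lambda)$.

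By Proposition~\ref{prop:apriori}, the square root of the contribution of the first term has integral $\les\eps^{\frac12}$ over $I$. For the second term, suppose that $z^{-1}\notin\operatorname{supp}h$, so that $h_z(t)=h(t)/(z^{-1}-t)$ is continuous. Then $S_\Lambda^*\chi_\Lambda h_z(G_\Lambda)C^*$ converges in Hilbert--Schmidt norm, and its product with $A_L$ tends to zero. The excluded energies have measure $\les\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Large scales}

\begin{lemma}\label{lem:rec}
Suppose that $3^k$ exceeds the diameter of $\operatorname{supp}u$. Then for almost every $E\in I$,
\begin{equation}\label{eq:rec}
q_{k+1}^N(E)\leq D_k^N(E)\,q_k^N(E)^{\frac32}+e_k^N(E),
\end{equation}
with nonnegative functions satisfying $\int_ID_k^N\les1$ and $\int_Ie_k^N\les3^{-\alpha sk}$ uniformly in $k$ and $N$. Moreover, $e_k^N=0$ if $k\geq N$.
\end{lemma}

\begin{proof}
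We suppress $N$. Let $L=3^k$, $a_i=iL$, $\Lambda=[a_0,a_3)$ and $\Lambda_i=[a_{i-1},a_i)$. Write $M=M_\Lambda$, $M_i=M_{\Lambda_i}$ and $X_i=X_{\Lambda_i}$. Restrict the identity $M=W+WK_\Lambda M$ to $\Lambda_1$, and the identity $M=W+MK_\Lambda W$ to $\Lambda_3$. By \eqref{eq:cut},
$$
\chi_{\Lambda_1}M=M_1+M_1A_{a_1}^*UB_{a_1}M,\qquad M\chi_{\Lambda_3}=M_3+MA_{a_2}^*UB_{a_2}M_3 .
$$
Insert the first formula into $B_{a_0}MA_{a_3}^*$, and then the second into $B_{a_1}MA_{a_3}^*$. We obtain
$$
X_\Lambda\leq X_1X_3Z+(1+X_1)Y,
$$
where $Z=\|B_{a_1}MA_{a_2}^*\|$ and
$$
Y=\|B_{a_0}\chi_{\Lambda\setminus\Lambda_1}MA_{a_3}^*\|+\|B_{a_0}M_1A_{a_3}^*\|+\|B_{a_1}M\chi_{\Lambda\setminus\Lambda_3}A_{a_3}^*\|+\|B_{a_1}M_3A_{a_3}^*\| .
$$
Each term of $Y$ contains a factor of the kind estimated in \eqref{eq:far}. So $Y=0$ if $k\geq N$, and Proposition~\ref{prop:apriori} gives
$$
\int_IY^{\frac12}\,dE\les L^{-\frac\alpha2},\qquad\int_I\big(X_1^{\frac12}+X_3^{\frac12}+Z^{\frac12}\big)\,dE\les1 .
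$$
Put $e_k=\E((1+X_1)Y)^s$ and $D_k=1+\E(X_1^{\frac12}+X_3^{\frac12}+Z^{\frac12})$. The stated integral bounds follow, the one for $e_k$ by H\"older's inequality.

Let $\tau\geq1$. On the event $\max(X_1,X_3,Z)\leq\tau$ we have $X_1X_3Z\leq\tau^3\min(1,X_1)\min(1,X_3)$. Since $X_1$ and $X_3$ are independent,
$$
\E\min(1,X_1X_3Z)^s\leq\tau^{3s}q_k^2+(D_k-1)\tau^{-\frac12}.
$$
Choosing $\tau=q_k^{-3}$, or letting $\tau\to\infty$ if $q_k=0$, proves \eqref{eq:rec}.
\end{proof}

For the full operator this recursion gives only a small power of decay. For the truncated operators the error term eventually vanishes, and we can reach any power.

\begin{lemma}\label{lem:decay}
There is an $i\in\N$ such that for almost every $E\in I$,
$$
\sum_{N\geq1}\mathbb P\big(X^N_{[0,3^{N+i})}(E)>3^{-(1+2\alpha)N}\big)<\infty .
$$
\end{lemma}

\begin{proof}
Let $b=\min(\frac{\alpha s}4,\frac12)$. We first take $N=\infty$. Fix $0<\eta<1$ and put $\vartheta=(\eta/6)^2$. Consider the energies for which $q_{k_0}\leq\vartheta$ and
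$$
D_k\leq\eta^{-1}3^{b(k-k_0)},\qquad e_k\leq3^{-2bk}\qquad\text{for all }k\geq k_0.
$$
By Chebyshev's inequality, the other energies in $I$ have measure $\les\eta+3^{-2bk_0}+\vartheta^{-1}\int_Iq_{k_0}$. By Lemma~\ref{lem:initial} we can choose $k_0$ so that this is $\les\eta$ and $3^{-2bk_0}\leq\vartheta/6$. If $q_k\leq\vartheta3^{-2b(k-k_0)}$, then \eqref{eq:rec} gives
$$
q_{k+1}\leq\big(\eta^{-1}\vartheta^{\frac12}+\tfrac16\big)\vartheta3^{-2b(k-k_0)}\leq\vartheta3^{-2b(k+1-k_0)}.
$$
Since $\eta$ is arbitrary, $q_k(E)\leq C_E3^{-2bk}$ for almost every $E\in I$.

Now let $N$ be finite. On an interval of length $3^{N-1}$ we have $K_\Lambda^N=K_\Lambda$, and hence $X_\Lambda^N\leq X_\Lambda$. Thus $q_{N-1}^N\leq C_E3^{-2bN}$. By the Borel--Cantelli lemma, for almost every $E$ and each fixed $i\geq-1$, we have $D_{N+i}^N\leq N^2$ and $e_{N-1}^N\leq3^{-2bN}$ for large $N$. One use of \eqref{eq:rec} gives $q_N^N\leq C_E3^{-2bN}$. From then on $e_k^N=0$, so by induction on $i\geq0$,
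$$
q_{N+i}^N(E)\leq C_{E,i}\,3^{-2b(5/4)^iN}.
$$
Choose $i$ with $2b(5/4)^i>s(1+2\alpha)$ and apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
Each $H_\omega$ has countably many eigenvalues, so we may discard them. The solution $\Psi h$ is then unique if it exists. It therefore suffices to work with $E\in I$ and a fixed pair $0<\gamma<\delta<2\alpha$.

With $i$ from Lemma~\ref{lem:decay}, let $L_N=3^{N+i}$ and
$$
\Lambda_N=[-\ell-L_N,\ell+L_N),\qquad\Lambda_N^+=[\ell,\ell+L_N),\qquad\Lambda_N^-=[-\ell-L_N,-\ell).
$$
For compactly supported $f$, define
$$
Ff=\Big(f,\ \big(3^{j(1+\delta)/2}v_jf\big)_{j\geq0}\Big),
$$
and let $F_N$ be the restriction of $F$ to $L^2(\Lambda_N)$. By \eqref{eq:vj} we have $\nu(F_N)\les3^{N/2}$. Apply Proposition~\ref{prop:apriori}, Lemma~\ref{lem:decay} and the Borel--Cantelli lemma. For almost every $(\omega,E)$ and all $N\geq N_0(\omega,E)$, the operators below exist and satisfy
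\begin{equation}\label{eq:good}
\|F_NM_{\Lambda_N}^NF_N^*\|\leq N^43^N,\qquad X^N_{\Lambda_N^\pm}\leq3^{-(1+2\alpha)N}.
\end{equation}

For $h\in L^2(-\ell,\ell)$ and $N\geq N_0$, let $f_N=(1-WK_{\Lambda_N}^N)^{-1}h$, extended by zero. On the whole line,
\begin{equation}\label{eq:fN}
(1-WK^N)f_N=h-Wr_N,\qquad r_N=\chi_{\R\setminus\Lambda_N}K^Nf_N .
\end{equation}
We first estimate $r_N$. Restricting \eqref{eq:fN} to $\Lambda_N^+$, where $h$ vanishes, gives
$$
\chi_{\Lambda_N^+}f_N=M_{\Lambda_N^+}^N(B_\ell^N)^*UA_\ell^Nf_N .
$$
With $a=\ell+L_N$ we have $\chi_{[a,\infty)}r_N=(B_a^N)^*UA_a^Nf_N$, and $A_a^N=A_a^N\chi_{\Lambda_N^+}$ because $L_N\geq3^N$. The part of $r_N$ on the left is treated in the same way. Hence
$$
\|r_N\|\les\big(X^N_{\Lambda_N^+}+X^N_{\Lambda_N^-}\big)\|f_N\|\les3^{-(1+2\alpha)N}\|f_N\| .
$$

Next, \eqref{eq:fN} and $K^{N+1}=K^N+K_{N+1}$ give
$$
f_{N+1}-f_N=M_{\Lambda_{N+1}}^{N+1}(r_N+K_{N+1}f_N).
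$$
On $\Lambda_{N+1}$ we can write $r_N+K_{N+1}f_N=F_{N+1}^*y$. Here $y$ has first entry $r_N$, its entry with $j=N+1$ is $3^{-j(1+\delta)/2}U_jv_jf_N$, and its other entries vanish. So $\|y\|\les3^{-(1+\delta)N}\|Ff_N\|$, and by \eqref{eq:good},
$$
\|F(f_{N+1}-f_N)\|\les N^43^{-\delta N}\|Ff_N\| .
$$
The factors $N^43^{-\delta N}$ are summable, so $\sup_N\|Ff_N\|\leq C_{\omega,E}\|h\|$. Since $f_{N+1}-f_N$ is supported in $|x|\les3^N$ and $\gamma<\delta$, the sequence $f_N$ converges in $L^{2,\gamma}$. Its limit $f$ satisfies $\|f\|_{L^{2,\gamma}}\leq C_{\omega,E}\|h\|$.

Letting $N\to\infty$ in \eqref{eq:fN} gives $f=h+WKf$. Define $\Psi h=Kf$. Then $(H_0+c)\Psi h=h+W\Psi h$, which is the equation $(H_\omega-E)\Psi h=h$. Finally, $K$ is bounded on $L^{2,\gamma}$ by Lemma~\ref{lem:kernel}, and $\chi_{(-\ell,\ell)}K$ is compact.
\end{proof}

\section{Spectral characterization}\label{sec:spec}

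We now assume the hypotheses of Theorem~\ref{thm:main}, and put $v=u^{\frac12}$. Because $H_0$ is non-local, a single site is enough to generate the whole space. This is a consequence of antilocality, \cite{SG}, whose short proof we include.

\begin{lemma}\label{lem:cyclic}
Let $H=H_0+V$ with $V$ real and bounded. The only reducing subspace of $H$ that contains the range of $v$ is $L^2(\R)$.
\end{lemma}

\begin{proof}
Let $\psi$ be in the domain of $H$ and orthogonal to such a subspace. These vectors are dense in the orthogonal complement, so it suffices to show that $\psi=0$. We have $v\psi=vH\psi=0$. Hence $\psi$ and $H_0\psi$ vanish on an interval $(a,b)$. Replacing $\psi$ by $(-\Delta+m^2)^{\lfloor\alpha\rfloor}\psi$, we may assume that $0<\alpha<1$.

Use $t^\alpha=c_\alpha\int_0^\infty(1-\frac\tau{t+\tau})\tau^{\alpha-1}d\tau$, together with the kernel $e^{-y|x|}/2y$ of $(-\Delta+y^2)^{-1}$. For $x\in(a,b)$ this gives
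$$
0=\int_m^\infty(y^2-m^2)^\alpha\Big(e^{-yx}\int_{-\infty}^ae^{yx'}\psi(x')\,dx'+e^{yx}\int_b^\infty e^{-yx'}\psi(x')\,dx'\Big)dy .
$$
The right side is an absolutely convergent two-sided Laplace transform in $x$. By uniqueness, both inner integrals vanish for $y>m$, and so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell$ with $\operatorname{supp}u\subset(-\ell,\ell)$. Let $\mathcal B$ be a Borel null set of pairs $(\omega,E)$ outside of which Proposition~\ref{prop:solve} holds. Its section $\mathcal B_\omega$ has Lebesgue measure zero for almost every $\omega$.

We use spectral averaging in the following form, \cite{KS,CH}. If $H$ is self-adjoint, $v\geq0$ is bounded, and $B$ is a Borel set of measure zero, then $\one_B(H+tv^2)v=0$ for almost every $t\in\R$. Let $\omega_0'$ be an independent copy of $\omega_0$, and put $t=\omega_0'-\omega_0$ and $H'=H_\omega+tu$. The operator $H'$ has the same law as $H_\omega$, so it suffices to prove the theorem for $H'$. Since $\mu$ is absolutely continuous, spectral averaging and Lemma~\ref{lem:cyclic} show that almost surely
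\begin{equation}\label{eq:avg}
\one_{\mathcal B_\omega}(H')=0 .
\end{equation}

Let $E>-c$ with $E\notin\mathcal B_\omega$. The operator $T=v\Psi v$ is compact, and
\begin{equation}\label{eq:BS}
(H'-E)\Psi v\varphi=v(1+tT)\varphi,\qquad\varphi\in L^2.
\end{equation}
If $1+tT$ is not invertible, it has a null vector $\varphi\neq0$. Then $\Psi v\varphi\neq0$, since $T\varphi\ne0$, and \eqref{eq:BS} shows that $E$ is an eigenvalue of $H'$.

If $1+tT$ is invertible, then by \eqref{eq:BS} every vector $v\varphi$ lies in the range of $H'-E$. Its spectral measure $\varrho$ therefore satisfies $\varrho((E-r,E+r))=O(r^2)$. The symmetric derivative of a finite measure is positive almost everywhere with respect to that measure, so these energies form a $\varrho$-null set. Together with \eqref{eq:avg}, this shows that $\varrho$ is carried by the eigenvalues of $H'$. By Lemma~\ref{lem:cyclic}, $H'$ has pure point spectrum.

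Finally, let $H'\psi=E\psi$ with $\psi\neq0$. By \eqref{eq:avg}, $E\notin\mathcal B_\omega$. Since $(H_\omega-E)\psi=-tu\psi$ and $E$ is not an eigenvalue of $H_\omega$, we have $\psi=-t\Psi u\psi$. This belongs to $L^{2,\gamma}$ for all $\gamma<2\alpha$. The same formula shows that $\psi\mapsto v\psi$ embeds the eigenspace into the kernel of $1+tT$, which is finite dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layer}]
The Fourier transform in $(x_2,\dots,x_n)$ decomposes $\mathbf H_\omega$ into the operators $H_\omega$ with $m=|\xi'|$, $\xi'\in\R^{n-1}$. By Theorem~\ref{thm:main} and Fubini's theorem, almost surely almost all of these have pure point spectrum. In each such fiber, expanding in eigenfunctions shows that $\sup_t\|e^{itH_\omega}\widehat f(\cdot,\xi')\|_{L^2(|x_1|>R)}\to0$. The claim follows from Plancherel's theorem and dominated convergence in $\xi'$.
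\end{proof}

\begin{thebibliography}{99}

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker and G. Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. 163 (2006), 343--413.

\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem{BRS} J. Breuer, E. Ryckman and B. Simon, \emph{Equality of the spectral and dynamical definitions of reflection}, Comm. Math. Phys. 295 (2010), 531--550.

\bibitem{BJLP} L. Bruneau, V. Jak\v{s}i\'c, Y. Last and C.-A. Pillet, \emph{Conductance and absolutely continuous spectrum of 1D samples}, Comm. Math. Phys. 344 (2016), 959--981.

\bibitem{CH} J.-M. Combes and P. Hislop, \emph{Localization for some continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. 124 (1994), 149--180.

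\bibitem{DSS} D. Damanik, R. Sims and G. Stolz, \emph{Localization for one-dimensional, continuum, Bernoulli--Anderson models}, Duke Math. J. 114 (2002), 59--100.

\bibitem{DS} E. B. Davies and B. Simon, \emph{Scattering theory for systems with different spatial asymptotics on the left and right}, Comm. Math. Phys. 63 (1978), 277--301.

\bibitem{DMR} M. Disertori, R. Maturana Escobar and C. Rojas-Molina, \emph{Decay of the Green's function of the fractional Anderson model and connection to long-range SAW}, arXiv:2306.02860.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Dispersive estimates for fractional order Schr\"odinger operators}, arXiv preprint, September 2025.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88 (1983), 151--184.

\bibitem{GMP} I. Gol'dsheid, S. Molchanov and L. Pastur, \emph{A pure point spectrum of the stochastic one-dimensional Schr\"odinger operator}, Funct. Anal. Appl. 11 (1977), 1--8.

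\bibitem{How} J. Howland, \emph{Perturbation theory of dense point spectra}, J. Funct. Anal. 74 (1987), 52--80.

\bibitem{JM} V. Jak\v{s}i\'c and S. Molchanov, \emph{Localization for one dimensional long range random Hamiltonians}, Rev. Math. Phys. 11 (1999), 103--135.

\bibitem{JS} H. Jiang and Y. Shi, \emph{All-disorder localization for the one-dimensional Anderson model with power-law hopping}, arXiv:2611.02724.

\bibitem{JS2} H. Jiang and Y. Shi, \emph{Localization for Anderson models with power-law hopping at non-subcritical decay exponents}, arXiv:2612.05335.

\bibitem{KP} K. Kaleta and K. Pietruska-Pa\l uba, \emph{Lifshitz tail for continuous Anderson models driven by L\'evy operators}, Commun. Contemp. Math. 23 (2021).

\bibitem{KeP} P. Kern and L. Pleschberger, \emph{On the integrated density of states of fractional random Schr\"odinger operators}, arXiv:2609.17075.

\bibitem{Kot} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

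\bibitem{KS} S. Kotani and B. Simon, \emph{Localization in general one-dimensional random systems. II}, Comm. Math. Phys. 112 (1987), 103--119.

\bibitem{Loo} L. H. Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. 52 (1946), 1082--1086.

\bibitem{SG} I. Segal and R. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965), 629--638.

\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989), 113--125.

\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Transl. Math. Monogr. 105, Amer. Math. Soc., 1992.

\end{thebibliography}

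\end{document}
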